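\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^2\setminus\{0\}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Be}{\mathrm{B}}
\newcommand{\ep}{\varepsilon}

\title[Stable $s$-minimal sets in the punctured plane]{Stable $s$-minimal sets in the punctured plane:\\ the classification for every $s\in(0,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

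\begin{abstract}
For every $s\in(0,1)$, we determine all planar sets that are smooth, stationary and stable for the $s$-perimeter away from one point. Neither homogeneity nor a growth condition is assumed. Apart from half-planes, these sets are the cones bounded by $2N$ equally spaced rays with $s\ge s_N$, where $s_2<s_3<\cdots$ solve explicit equations and $1-s_N\sim 1/(4N^2)$. Smoothness is automatic for cones, but it cannot be dropped in general: for $s$ close to $1$, the triangular checkerboard is stable for inner variations in the whole plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Caselli \cite{Cas} proved that, for $s$ below a small non-explicit constant, an $s$-minimal cone in $\R^2$ that is stable in $\Rp$ is a half-plane. This paper solves the classification problem in the whole range $s\in(0,1)$, and without assuming that the set is a cone. The answer involves the equiangular cones
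\[
 \X_N:=\{re^{i\theta}: r>0,\ \sin(N\theta)>0\},\qquad N\ge1 .
\]
Thus $\X_1$ is a half-plane and $\X_2$ is the cross $\{x_1x_2>0\}$.

The table places our result among the earlier ones in the plane.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\small
\begin{tabular}{|c|l|c|l|}
\cline{2-4}\multicolumn{1}{c|}{} & \textbf{Class of sets} & \textbf{Range of $s$} & \textbf{Conclusion}\\ \hline
\cite{SV} & Minimizing cones & $(0,1)$ & Half-planes\\ \hline
\cite{CSV} & Stable by rearrangements in $\R^2$ & $(0,1)$ & Half-planes\\ \hline
\cite{Cas} & Cones stable in $\Rp$ & close to $0$ & Half-planes\\ \hline
\cite{GQWZ} & The cross $\X_2$, in $\Rp$ & $(0,1)$ & Stable iff $s\ge s_2$\\ \hline
Here & Smooth and stable in $\Rp$ & $(0,1)$ & Half-planes, and $\X_N$ if $s\ge s_N$\\ \hline
\end{tabular}
\end{center}

The threshold $s_2$ is due to Gui, Qian, Wei and Zhao \cite[Theorem 1]{GQWZ}, who locate it numerically in $(0.9167,0.9168)$. Their theorem concerns Lawson cones, so in the plane it treats the cross only. In higher dimensions, stable cones with smooth link are known to be flat in $\R^3$ for every $s$ (Thompson \cite{Tho}, after \cite{CCS,Tsi}), and in $\R^n$ with $3\le n\le 7$ for $s$ close to $1$ \cite{CCS,CDSV,DSTV}.

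We identify sets that differ by a null set, and $\partial E$ denotes the set of points $x$ with $0<|E\cap B_r(x)|<|B_r|$ for all $r>0$. The sets in our main statements are assumed to have nonempty boundary. The $s$-perimeter of \cite{CRS} is
\[
 \Per_s(E,\Omega):=\iint_{(E\times E^c)\setminus(\Omega^c\times\Omega^c)}K(x-y)\,dx\,dy,\qquad K(z):=|z|^{-2-s}.
\]
Stability is meant for inner variations, as in \cite{Cas}.

\begin{definition}\label{def:stab}
Let $\mathcal U\subset\R^2$ be open. A set $E$ is \emph{$s$-minimal} in $\mathcal U$ if, for every bounded Lipschitz $\Omega\Subset\mathcal U$ and every $X\in C^2_c(\Omega;\R^2)$ with flow $\phi_t^X$, the function $t\mapsto\Per_s(\phi^X_t(E),\Omega)$ is finite and has zero derivative at $t=0$. It is \emph{stable} in $\mathcal U$ if, in addition, the second derivative $\delta^2\Per_s(E)[X]$ at $t=0$ is always nonnegative. It has \emph{finite Morse index} in $\mathcal U$ if the spaces of such fields on which $\delta^2\Per_s(E)$ is negative definite have bounded dimension.
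\end{definition}

Set $s_1:=0$. For $N\ge2$, we show in Proposition \ref{prop:thr} that the equation
\begin{equation}\label{eq:sN}
 \frac{\Gamma(1+s/2)^2}{\Gamma(2+s)\cos(\pi s/2)}
 =\frac1{1+s}+\sum_{j=1}^{2N-1}\int_0^\infty\frac{r^{s/2}-(-1)^j\cos(j\pi/N)}{|1-re^{ij\pi/N}|^{2+s}}\,dr
\end{equation}
has exactly one solution $s_N\in(0,1)$, and that
\begin{equation}\label{eq:asy}
 s_2<s_3<s_4<\cdots,\qquad \lim_{N\to\infty}4N^2(1-s_N)=1 .
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $s\in(0,1)$, and let $E\subset\R^2$ be $s$-minimal in $\Rp$. Assume that $\partial E\setminus\{0\}$ is smooth, which is automatic if $E$ is a cone. Then the following are equivalent.
\begin{itemize}
\item[(i)] $E$ is stable in $\Rp$.
\item[(ii)] $E$ is $s$-minimal and stable in $\R^2$.
\item[(iii)] $E$ is a half-plane, or a rotation of $\X_N$ with $N\ge2$ and $s\ge s_N$.
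\end{itemize}
\end{theorem}

Nothing is assumed about the topology of $E$, or about its behavior near the origin and at infinity. Homogeneity is a conclusion, also in the range $s\ge s_2$ where singular examples exist. The implication from (iii) to (ii) confirms the expectation in \cite{Cas} that, for $s$ close to $1$, the cross is stable also under variations that move its vertex.

\begin{corollary}\label{cor:index}
Let $s\in(0,1)$. An $s$-minimal cone has finite Morse index in $\Rp$ if and only if it is a rotation of $\X_N$ with $N\ge1$ and $s\ge s_N$.
\end{corollary}

\subsection{Ends and model singularities}
Corollary \ref{cor:index} lists the candidates for the singularities of the min-max curves discussed in \cite[Section 1.1]{Cas}. The same cones describe smooth entire curves at infinity.

\begin{theorem}\label{thm:ends}
Let $s\in(0,1)$, and let $E$ be $s$-minimal in $\R^2$, with smooth boundary, and stable outside a compact set. Then there is $N\ge1$ with $s\ge s_N$ such that, outside a large disc, $\partial E$ consists of exactly $2N$ unbounded arcs, and every blow-down of $E$ is a rotation of $\X_N$. If $N=1$, then $E$ is a half-plane.
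\end{theorem}

So the number of ends is bounded in terms of $s$ alone. By \eqref{eq:asy}, it is at most $(1+o(1))(1-s)^{-1/2}$ as $s\to1$.

\subsection{On smoothness and the two notions of stability}
Whether smoothness can be removed from Theorem \ref{thm:main} depends on the notion of stability. A set $E$ with $\Per_s(E,\Omega)<\infty$ is \emph{stable by rearrangements} in $\Omega$ if, for all $X\in C^2_c(\Omega;\R^2)$,
\[
 \liminf_{t\to0^+}\frac{\Per_s(F_t,\Omega)-\Per_s(E,\Omega)}{t^2}\ge0
 \quad\text{for } F_t=E\cap\phi^X_t(E)\text{ and for }F_t=E\cup\phi_t^X(E).
\]
This is \cite[Definition 1.6]{CSV}. It implies stability in the sense of Definition \ref{def:stab} \cite[Section 1.2]{Cas}, and the two notions agree if $\partial E$ is $C^2$ in $\Omega$ \cite[Remark 3.2]{CCS}. For this stronger notion no other hypothesis is needed.

\begin{corollary}\label{cor:rearr}
Let $s\in(0,1)$. A measurable set $E\subset\R^2$ is stable by rearrangements in every bounded Lipschitz $\Omega\Subset\Rp$ if and only if it is a half-plane or a rotation of $\X_N$ with $s\ge s_N$.
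\end{corollary}

This corollary is the only place where we use the recent regularity theorem of Wang and Wang \cite{WW}. For inner variations, the corresponding statement is false. Tile the plane by equilateral triangles of side $1$, and let $\T$ be the union of those pointing upward.

\begin{theorem}\label{thm:T}
There is $\bar s<1$ such that $\T$ is $s$-minimal and stable in $\R^2$ for every $s\in(\bar s,1)$.
\end{theorem}

The sets $\ep\T$ are then stable, while their classical and fractional perimeters in $B_1$ diverge as $\ep\to0$. Hence the BV and energy estimates of \cite{CSV} fail for Definition \ref{def:stab} when $s$ is close to $1$. We leave open whether a set that is stable in $\R^2$ and satisfies $\Per_s(E,B_R)=O(R^{2-s})$ can have two or more singular points.

\subsection{Ideas of the proof}
Section \ref{sec:cones} treats cones. We first test stability with the ground state $|x|^{s/2}$ of Hardy's inequality, as in \cite{DdPW,CCS,Cas,Tsi}. This shows that a non-flat stable cone needs $s>2/3$. In that range we prove that the equations for the angles between the rays are monotone, so that the angles are equal. The combinatorial input is a variant of the hypermetric inequalities of Deza and Kelly, for which see \cite{DL}.

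Section \ref{sec:general} removes the cone hypothesis. A component of $\partial E$ that avoids the origin can be translated while the other components stay fixed. Since $K$ is strictly subharmonic away from $0$, some such translation lowers the energy. This is the mechanism of Earnshaw's theorem in electrostatics; translations cut off at a large scale were used for the $s$-perimeter in \cite{SV,CSV}. It follows that every end of $\partial E$ is joined to the origin. The density of $E$ at infinity then cannot exceed its density at the origin, and the monotonicity formula makes $E$ a cone. Theorem \ref{thm:T} is proved in the Appendix.

\section{Preliminary tools}

Outside the Appendix, constants may depend on $s$ unless we say otherwise. We fix $\eta\in C_c^\infty(B_1;[0,1])$ with $\eta=1$ on $B_{1/2}$, and set $\eta_r:=\eta(\cdot/r)$.

For $X\in C^1_c(\Omega;\R^2)$ and small $t$, a change of variables shows that $\Per_s((\mathrm{id}+tX)(E),\Omega)$ is the integral over $(E\times E^c)\setminus(\Omega^c\times\Omega^c)$ of
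\begin{equation}\label{eq:bulk}
 K\big(x-y+t(X(x)-X(y))\big)\det(I+t\nabla X(x))\det(I+t\nabla X(y)).
\end{equation}
Its first two derivatives at $t=0$ are a linear form $\ell_E(X)$ and a quadratic form $q_E(X,X)$. The quantities $\ell_E(X)$ and $q_E(X,Y)$ are integrals over $E\times E^c$ of functions that do not depend on $E$. These functions are bounded, respectively, by
\begin{equation}\label{eq:m}
 CK(x-y)\,m_X\quad\text{and}\quad CK(x-y)\,m_Xm_Y,
\end{equation}
where $m_X:=|\nabla X(x)|+|\nabla X(y)|+|X(x)-X(y)|/|x-y|$. In particular, if $X$ is supported in $B_r$,
\begin{equation}\label{eq:lq}
 |\ell_E(X)|\le C\Lip(X)\Per_s(E,B_r),\qquad |q_E(X,Y)|\le C\Lip(X)\Lip(Y)\Per_s(E,B_r).
\end{equation}
For $X\in C_c^2$ we have $\phi_t^X=\mathrm{id}+tX+\frac{t^2}2(\nabla X)X+o(t^2)$ in $C^1$. So the first variation is $\ell_E(X)$, and the second is $q_E(X,X)+\ell_E((\nabla X)X)$. If $E$ is $s$-minimal, then $\ell_E$ vanishes on $C_c^1$ fields by density, and $\delta^2\Per_s(E)[X]=q_E(X,X)$.

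\begin{lemma}\label{lem:origin}
Suppose that $\Per_s(E,B_r)\le Cr^{2-s}$ for all $r>0$. If $E$ is $s$-minimal in $\Rp$, it is $s$-minimal in $\R^2$. If it is also stable in $\Rp$, it is stable in $\R^2$.
\end{lemma}

\begin{proof}
Let $X\in C^2_c(\R^2;\R^2)$. By \eqref{eq:lq}, $\ell_E(X)=\ell_E(\eta_\delta X)=O(\delta^{1-s})$ as $\delta\to0$, so $\ell_E(X)=0$.

Next set $Y:=X(0)\eta_R$ and $Z:=(X-X(0))\eta_\delta$, with $\delta<1<R$. Then $\Lip(Y)\le C/R$ and $\Lip(Z)\le C$, and $X-Y-Z$ vanishes near the origin. By stability and \eqref{eq:lq},
\[
 0\le q_E(X-Y-Z,X-Y-Z)=q_E(X,X)+O(R^{-1}+R^{-s}+\delta^{2-s}).
\]
Let $R\to\infty$ and $\delta\to0$.
\end{proof}

We call $E$ \emph{regular} if $\Sigma:=\partial E\setminus\{0\}$ is a smooth embedded curve, possibly disconnected, and for some $\Lambda$
\begin{equation}\label{eq:length}
 \mathcal H^1(\Sigma\cap B_r(x))\le\Lambda r\qquad\text{for all }x\in\R^2,\ r>0 .
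\end{equation}
We write $\nu$ for the outer unit normal, and integrals over curves are with respect to arclength. The interpolation inequality
\begin{equation}\label{eq:interp}
 [f]_{W^{s,1}(B_1)}\le C\|f\|_{L^1(B_1)}^{1-s}\|f\|_{BV(B_1)}^s
\end{equation}
and scaling show that regular sets satisfy the hypothesis of Lemma \ref{lem:origin}. Splitting into dyadic annuli, \eqref{eq:length} also gives
\begin{equation}\label{eq:cutoff}
 \iint_{\Sigma\times\Sigma}K(x-y)|f(x)-f(y)|^2\le C\Lambda^2\Lip(f)^2R^{2-s}
 \qquad\text{if }\operatorname{supp}f\subset B_R .
\end{equation}

\begin{theorem}[{\cite[Theorem 6.1]{FFMMM}, \cite{DdPW}; see \cite[Section 2]{Cas}}]\label{thm:var}
A regular set $E$ is $s$-minimal in $\Rp$ if and only if
\begin{equation}\label{eq:EL}
 \int_\Sigma K(x-y)\,(y-x)\cdot\nu(y)\,d\mathcal H^1(y)=0\qquad\text{for all }x\in\Sigma .
\end{equation}
In that case $\delta^2\Per_s(E)[X]=Q(X\cdot\nu)$ for all $X\in C^2_c(\Rp;\R^2)$, where
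\[
 Q(\varphi):=\iint_{\Sigma\times\Sigma}K(x-y)\Big(|\varphi(x)-\varphi(y)|^2-|\nu(x)-\nu(y)|^2\varphi(x)^2\Big).
\]
\end{theorem}

The formulas in \cite{FFMMM} are stated for bounded smooth sets. A regular set agrees with such a set near the support of $X$. The difference between the two contributes only a potential that is smooth there, and the divergence theorem turns it into the remaining boundary integrals.

\subsection{The BV-estimate and blow-ups}

\begin{theorem}[{\cite[Theorems 1.1 and 1.14]{CSV}}]\label{thm:BV}
Let $E$ be stable by rearrangements in $B_R(x)\subset\R^2$. Then the classical perimeter of $E$ in $B_{R/2}(x)$ is at most $CR$. Moreover, for $R$ large, there is a half-plane $H$ with $|(E\triangle H)\cap B_1(x)|\le CR^{-s/2}$.
\end{theorem}

Suppose that $E$ is smooth and stable in $\Rp$. Then Theorem \ref{thm:BV} gives \eqref{eq:length} for $r\le|x|/4$. Summing over dyadic annuli gives it for $x=0$, and hence for all $x$ and $r$. Thus \emph{every set that is smooth and stable in $\Rp$ is regular}. The same argument shows that the sets in Theorem \ref{thm:ends} are regular.

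Let $U_E(x,z)$ be the bounded solution of $\dive(z^{1-s}\nabla U_E)=0$ in $\R^3_+$ with trace $\chi_E-\chi_{E^c}$. With $B_r^+(p)$ the upper half-ball in $\R^3$, set
\[
 \Theta_E(p,r):=r^{s-2}\int_{B_r^+(p)}z^{1-s}|\nabla U_E|^2 .
\]
The following facts are due to Millot, Sire and Wang \cite[Section 2, Lemma 6.2, Theorem 6.7 and Corollary 6.10]{MSW}.

\begin{theorem}\label{thm:MSW}
We have $\Theta_E(p,r)\le C\big(1+r^{s-2}\Per_s(E,B_{2r}(p))\big)$. Furthermore:
\begin{itemize}
\item[(a)] If $E$ is $s$-minimal in $B_R(p)$, then $\Theta_E(p,\cdot)$ is nondecreasing on $(0,R)$. If $R=\infty$ and this function is constant, then $E$ is a cone with vertex $p$.
\item[(b)] Let $E_k$ be $s$-minimal in $B_{R_k}$, with $R_k\to\infty$ and $\limsup_k\Theta_{E_k}(0,r)<\infty$ for every $r$. Then a subsequence converges in $L^1_{\rm loc}$ to a set $F$ that is $s$-minimal in $\R^2$. Along it, $\Theta_{E_k}(0,r)\to\Theta_F(0,r)$ for every $r$, and $\partial E_k\to\partial F$ locally in Hausdorff distance.
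\end{itemize}
\end{theorem}

Consequently, blow-ups of $s$-minimal sets and blow-downs of regular $s$-minimal sets exist along subsequences, and they are cones.

\begin{lemma}\label{lem:rays}
If a cone $E$ is $s$-minimal in $\Rp$, then $\partial E$ consists of finitely many rays. In particular, $E$ is regular.
\end{lemma}

\begin{proof}
Otherwise there are unit vectors $p_k,p\in\partial E$ with $r_k:=|p_k-p|\to0$ and $r_k>0$. A subsequence of $(E-p)/r_k$ converges to a cone $F$. Since $E$ is a cone, $F$ is invariant under translations in the direction $p$. Hence $\partial F\subset\R p$. But the boundary points $(p_k-p)/r_k$ subconverge to a unit vector orthogonal to $p$, which contradicts the Hausdorff convergence.
\end{proof}

Let $\vartheta_N:=\Theta_{\X_N}(0,1)$ for $N\ge1$, and $\vartheta_0:=0$.

\begin{lemma}\label{lem:dens}
The sequence $\vartheta_N$ is nondecreasing.
\end{lemma}

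\begin{proof}
The function $U_{\X_N}$ is $0$-homogeneous. In terms of the longitude $\theta$ and the latitude $\omega$, its restriction $v$ to the half-sphere minimizes
\[
 \int_0^{\pi/2}\!\!\int_0^{2\pi}\Big(v_\omega^2+\frac{v_\theta^2}{\cos^2\omega}\Big)\sin^{1-s}\omega\,\cos\omega\,d\theta\,d\omega
\]
among functions with trace $\operatorname{sign}\sin(N\theta)$. The minimum is $(2-s)\vartheta_N$, and $v$ is $2\pi/N$-periodic in $\theta$. For $1\le M\le N$, the function $v(M\theta/N,\omega)$ is a competitor for $\X_M$, and its energy is no larger than that of $v$.
\end{proof}

\section{Classification of stable cones for every \texorpdfstring{$s$}{s}}\label{sec:cones}

Let $E$ be a cone that is $s$-minimal in $\Rp$. By Lemma \ref{lem:rays}, $\Sigma$ consists of an even number $2N$ of rays, with directions $e^{i\theta_j}$, where $\theta_1<\dots<\theta_{2N}<\theta_1+2\pi$. Up to a common sign, their normals are $(-1)^jie^{i\theta_j}$.

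Put $a:=1+s/2$ and $D(t,\theta):=2\cosh t-2\cos\theta$. For $\beta\in[0,1]$, the substitution $r=e^t$ gives
\begin{equation}\label{eq:I}
 I_\beta(\theta):=\int_0^\infty\frac{r^\beta\,dr}{|1-re^{i\theta}|^{2+s}}=\int_\R\frac{\cosh((\beta-s/2)t)}{D(t,\theta)^a}\,dt .
\end{equation}
These functions are even, $2\pi$-periodic and strictly decreasing on $(0,\pi]$. With $\Be$ the Beta function, direct integration gives
\[
 I_0(\pi)=\frac1{1+s},\qquad I_{s/2}(\pi)=\Be(a,a),\qquad I_1(\theta)-\cos\theta\,I_0(\theta)=\frac1s .
\]
Define
\[
 k(\theta):=I_1(\theta)-I_1(\pi)=\cos\theta\,I_0(\theta)+\frac1{1+s},\qquad G(\theta):=\sin\theta\,I_0(\theta).
\]
For $\theta\in(0,\pi)$, the substitution $r=\cos\theta+\sin\theta\cot v$ shows that $G(\theta)=\sin^{-s}\theta\int_0^{\pi-\theta}\sin^sv\,dv$. Since $G$ is odd, for all $\theta\notin2\pi\mathbb Z$ we get
\begin{equation}\label{eq:G}
 G'(\theta)=-1-s\cos\theta\,I_0(\theta)=-s\,k(\theta)-\frac1{1+s}.
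\end{equation}
Equation \eqref{eq:EL} becomes
\begin{equation}\label{eq:balance}
 \sum_{l\ne j}(-1)^lG(\theta_l-\theta_j)=0,\qquad j=1,\dots,2N .
\end{equation}
It holds for $\theta_j=j\pi/N$ by symmetry, so every $\X_N$ is $s$-minimal. For $N=1$ it forces $\theta_2-\theta_1=\pi$.

\subsection{The second variation of a cone}
The next identity is a ground state representation in the sense of \cite{FLS}. See \cite{DdPW,Tsi} for its use on cones.

\begin{lemma}\label{lem:gs}
Let $\varphi(re^{i\theta_j})=r^{s/2}\psi_j(\log r)$, with $\psi_j\in C^2_c(\R)$. Then
\begin{equation}\label{eq:gs}
 Q(\varphi)=\sum_{j,l}\iint_{\R^2}\frac{|\psi_j(t)-\psi_l(t')|^2}{D(t-t',\theta_j-\theta_l)^a}\,dt\,dt'
 +2\sum_j\Big(\frac{\Be(a,a)}{\cos(\pi s/2)}-W_j\Big)\int_\R\psi_j^2 ,
\end{equation}
where
\begin{equation}\label{eq:W}
 W_j:=\sum_{l\ne j}\Big(I_{s/2}(\theta_l-\theta_j)-(-1)^{j+l}k(\theta_l-\theta_j)\Big)\ \ge\ (2N-1)\,\Be(a,a).
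\end{equation}
\end{lemma}

\begin{proof}
For $x=e^{t+i\theta_j}$ and $y=e^{t'+i\theta_l}$, the measure $K(x-y)\,d\mathcal H^1d\mathcal H^1$ equals $e^{-s(t+t')/2}D^{-a}dt\,dt'$. Moreover,
\[
 e^{-s(t+t')/2}|\varphi(x)-\varphi(y)|^2=|\psi_j(t)-\psi_l(t')|^2+\psi_j(t)^2\big(e^{s(t-t')/2}-1\big)+\psi_l(t')^2\big(e^{s(t'-t)/2}-1\big),
\]
and $|\nu(x)-\nu(y)|^2=2-2(-1)^{j+l}\cos(\theta_l-\theta_j)$. Integrate over $|t-t'|>\ep$ and let $\ep\to0$. We obtain the first term of \eqref{eq:gs}, and the coefficient of $2\int\psi_j^2$ is
\[
 h+\sum_{l\ne j}\Big((-1)^{j+l}\cos(\theta_l-\theta_j)I_0(\theta_l-\theta_j)-I_{s/2}(\theta_l-\theta_j)\Big)=h+\frac1{1+s}-W_j .
\]
Here we used $\sum_{l\ne j}(-1)^{j+l}=-1$, and
\[
 h:=\int_\R\frac{\cosh(st/2)-1}{D(t,0)^a}\,dt=\int_0^1\frac{(1-r^{s/2})^2}{(1-r)^{2+s}}\,dr .
\]
The identity $\int_0^1(1-r^{s/2})^2(1-r)^{b-1}dr=\Be(1,b)-2\Be(a,b)+\Be(1+s,b)$ extends analytically to $\operatorname{Re}b>-2$. At $b=-1-s$ the last term vanishes, and the reflection formula gives
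\[
 h+\frac1{1+s}=-\frac{2\Gamma(a)\Gamma(-1-s)}{\Gamma(-s/2)}=\frac{\Be(a,a)}{\cos(\pi s/2)} .
\]
This proves \eqref{eq:gs}.

For the inequality in \eqref{eq:W}, move from $\theta_j$ to its antipode in either direction. The terms $-(-1)^{j+l}k(\theta_l-\theta_j)$ met on the way alternate in sign and decrease in size, and the first is nonnegative. So their sum is nonnegative. Finally, $I_{s/2}\ge I_{s/2}(\pi)=\Be(a,a)$.
\end{proof}

Take $\psi_j(t)=\psi(t/L)$ for all $j$, with $\psi\not\equiv0$ fixed and $L\to\infty$. Since $\int_\R t^2D(t,0)^{-a}dt<\infty$, the first term of \eqref{eq:gs} is $O(1/L)$, while $\int\psi_j^2$ is proportional to $L$. Therefore
\begin{equation}\label{eq:crude}
 E\text{ is stable in }\Rp\quad\Longrightarrow\quad(2N-1)\cos(\pi s/2)\le1 .
\end{equation}
In particular, a stable cone with $N\ge2$ requires $s>2/3$.

\subsection{The angles are equal}

\begin{lemma}\label{lem:hyper}
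For all $x_1<\dots<x_m$ and $\xi_1,\dots,\xi_m\in\R$,
\[
 \sum_{j<l}(-1)^{l-j-1}\frac{(\xi_l-\xi_j)^2}{x_l-x_j}\ge0 .
\]
\end{lemma}

\begin{proof}
Let $A\subset\{1,\dots,m\}$ and $n:=\sum_{l\in A}(-1)^l\in\mathbb Z$. For fixed $l$ we have $\sum_{j<l}(-1)^{l-j-1}=\frac12(1+(-1)^l)$. Sum over $l\in A$ and remove the pairs contained in $A$, to find
\[
 \sum_{j<l,\ j\notin A,\ l\in A}(-1)^{l-j-1}=\frac{|A|+n}2+\frac{n^2-|A|}2=\frac{n(n+1)}2\ge0 .
\]
Given $y\in\R^m$, take $A=\{l:y_l>\lambda\}$ and integrate in $\lambda$. This gives
\[
 \sum_{j<l}(-1)^{l-j-1}(y_l-y_j)_+\ge0 .
\]
Now take $y_j=\pm\xi_j-\tau x_j$, integrate over $\tau\in(0,\infty)$, and add the results for the two signs.
\end{proof}

\begin{lemma}\label{lem:convex}
If $s\in[1/2,1)$, then $\mu(t):=(t\,k(t))''$ is positive on $(0,\pi)$, and
\begin{equation}\label{eq:krep}
 k(t)=\int_0^\pi\frac{(r-t)_+}{t}\,\mu(r)\,dr\qquad\text{for }t\in(0,\pi].
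\end{equation}
\end{lemma}

\begin{proof}
Write $t=\pi(1-z)$ and
\[
 y(z):=\frac{G(t)}\pi=z\int_0^1\Big(\frac{\sin\pi zv}{\sin\pi z}\Big)^sdv .
\]
This function is odd and holomorphic for $|z|<1$, so $y=\sum_{n\ge0}\alpha_nz^{2n+1}$. By \eqref{eq:G}, $y'=1-s\pi\cot(\pi z)\,y$. Since $\pi\cot\pi z=z^{-1}-2\sum_{m\ge1}\zeta(2m)z^{2m-1}$, we get $\alpha_0=1/(1+s)$ and, for $n\ge1$,
\[
 (2n+1+s)\alpha_n=2s\,\sigma_n,\qquad\sigma_n:=\sum_{m=1}^n\zeta(2m)\alpha_{n-m}.
\]
All the $\alpha_n$ are positive. We claim that $b_n:=(2n+1)\alpha_n$ is strictly increasing.

First, $\alpha_1/\alpha_0=2s\zeta(2)/(3+s)>2/5$, so $b_1>b_0$. Suppose that $b_0<\dots<b_n$ for some $n\ge1$. The ratio $(2n+1)/(2n+1+s)$ increases with $n$, so it suffices to prove the positivity of
\[
 \sigma_{n+1}-\sigma_n=\zeta(2)\alpha_n-\sum_{m=1}^nd_m\alpha_{n-m},\qquad d_m:=\zeta(2m)-\zeta(2m+2)>0 .
\]
We have $\zeta(2)>1.6$ and $d_1<0.6$. Using $\sum_{m\ge1}(\zeta(2m)-1)=3/4$, we also have
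\[
 \sum_{m\ge2}(2m+1)d_m=5(\zeta(4)-1)+2\sum_{m\ge3}(\zeta(2m)-1)=3\zeta(4)-2\zeta(2)+\tfrac12<\tfrac12 .
\]
If $n=1$, then $\sigma_2-\sigma_1>(1.6-0.6\cdot\frac52)\alpha_1>0$. If $n\ge2$, the induction hypothesis gives $\alpha_{n-1}\le\frac53\alpha_n$ and $\alpha_{n-m}\le(2m+1)\alpha_n$. Hence $\sigma_{n+1}-\sigma_n>(1.6-1-0.5)\alpha_n>0$, and the claim follows.

By \eqref{eq:G}, $s\,k(t)=\sum_{n\ge1}b_nz^{2n}$. Therefore
\[
 \frac s\pi\,t\,k(t)=\frac{z^2}{1+z}\Big(b_1+\sum_{n\ge2}(b_n-b_{n-1})z^{2n-2}\Big).
\]
Both factors are positive, increasing and convex for $z\in(0,1)$, and the first has positive second derivative. So $\mu>0$. Since $tk(t)$ vanishes to second order at $t=\pi$, \eqref{eq:krep} is Taylor's formula.
\end{proof}

\begin{proposition}\label{prop:equal}
If $s\in[1/2,1)$, every solution of \eqref{eq:balance} satisfies $\theta_{j+1}-\theta_j=\pi/N$ for all $j$.
\end{proposition}

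\begin{proof}
We may assume $N\ge2$. Let $\xi_j:=\theta_j-j\pi/N$ and $\theta^\tau_j:=j\pi/N+\tau\xi_j$. For $\tau\in[0,1]$ these angles are distinct modulo $2\pi$ and keep their order. Consider
\[
 f(\tau):=\sum_{j<l}(-1)^{j+l}G(\theta_l^\tau-\theta_j^\tau)(\xi_l-\xi_j)
 =-\sum_j(-1)^j\xi_j\sum_{l\ne j}(-1)^lG(\theta_l^\tau-\theta_j^\tau).
\]
By \eqref{eq:balance}, $f(0)=f(1)=0$. By \eqref{eq:G} and $\sum_j(-1)^j=0$,
\[
 f'(\tau)=s\,S(\tau)+\frac1{1+s}\Big(\sum_j(-1)^j\xi_j\Big)^2,\qquad
 S(\tau):=\sum_{j<l}(-1)^{l-j-1}k(d_{jl})(\xi_l-\xi_j)^2 ,
\]
where $d_{jl}\in(0,\pi]$ is the distance on the circle between $\theta_j^\tau$ and $\theta_l^\tau$.

For $r<\pi$, the number $(r-d_{jl})_+$ is the measure of the set of $\alpha\in[0,2\pi)$ for which the arc $(\alpha,\alpha+r)$ contains both points. So \eqref{eq:krep} gives
\[
 S(\tau)=\int_0^\pi\mu(r)\int_0^{2\pi}\sum_{\substack{j<l\\ \theta^\tau_j,\,\theta^\tau_l\in(\alpha,\alpha+r)}}(-1)^{l-j-1}\frac{(\xi_l-\xi_j)^2}{d_{jl}}\,d\alpha\,dr ,
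\]
with membership understood modulo $2\pi$. Each arc is isometric to an interval, and the parities of the points in it alternate because $2N$ is even. By Lemma \ref{lem:hyper}, the inner sum is nonnegative. Thus $f'\ge0$, and then $f\equiv0$ and $S(0)=0$.

At $\tau=0$, any two consecutive points are the only points in the arc for a set of $(r,\alpha)$ of positive measure. Hence $S(0)=0$ forces $\xi_{j+1}=\xi_j$ for all $j$.
\end{proof}

\subsection{The thresholds}

\begin{proposition}\label{prop:thr}
For $N\ge2$, equation \eqref{eq:sN} has a unique solution $s_N\in(0,1)$, and \eqref{eq:asy} holds. An $s$-minimal cone is stable in $\Rp$ if and only if it is a rotation of $\X_N$ with $N\ge1$ and $s\ge s_N$.
\end{proposition}

\begin{proof}
Half-planes are stable, since $\nu$ is constant on their boundary. By \eqref{eq:crude} and Proposition \ref{prop:equal}, any other stable cone is a rotation of some $\X_N$ with $N\ge2$. For this cone take $\theta_j=j\pi/N$. All the $W_j$ are then equal to
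\begin{equation}\label{eq:wN}
 w_N(s):=I_{s/2}(\pi)+2\sum_{j=1}^{N-1}I_{s/2}(\theta_j)+2\sum_{j=1}^{N-1}(-1)^{j-1}k(\theta_j),
\end{equation}
which is the right-hand side of \eqref{eq:sN}. By Lemma \ref{lem:gs} and the test functions used for \eqref{eq:crude}, $\X_N$ is stable in $\Rp$ if and only if
\[
 F_N(s):=\frac{\cos(\pi s/2)\,w_N(s)}{\Be(a,a)}\le1 .
\]

\emph{Step 1: there is a single threshold.} We have $F_N(s)\ge(2N-1)\cos(\pi s/2)$, and $F_N(s)\to0$ as $s\to1$. It is therefore enough to show that $F_N'<0$ on the interval where $(2N-1)\cos(\pi s/2)\le1$.

Since $k(\pi)=0$, the last sum in \eqref{eq:wN} is the sum, over odd $j<N$, of
\[
 I_1(\theta_j)-I_1(\theta_{j+1})=\int_\R\int_{D(t,\theta_j)}^{D(t,\theta_{j+1})}\cosh((1-s/2)t)\,a\,v^{-a-1}\,dv\,dt .
\]
Together with $I_{s/2}=\int D^{-a}dt$, this expresses $w_N$ through integrals of positive functions over domains independent of $s$. On these domains, $v$ and $D$ are at least $4\sin^2(\pi/2N)\ge4/N^2$, and the hyperbolic cosine is nonincreasing in $s$. Hence
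\[
 (\log w_N)'\le\tfrac12+\log(N/2).
\]
Let $\Psi:=\Gamma'/\Gamma$. By the duplication formula and the concavity of $\Psi$, the function $\Psi(2a)-\Psi(a)$ is decreasing, and it equals $1$ at $a=1$. So $-\frac d{ds}\log\Be(a,a)=\Psi(2a)-\Psi(a)\le1$. Finally, $\tan(\pi s/2)\ge2\sqrt{N(N-1)}$ on our interval. Altogether,
\[
 (\log F_N)'\le\tfrac32+\log(N/2)-\pi\sqrt{N(N-1)}<0 .
\]
Thus $s_N$ exists, is unique and exceeds $2/3$, and $F_N(s)\le1$ exactly when $s\ge s_N$.

\emph{Step 2: the thresholds increase.} Let $s\ge1/2$. The first sum in \eqref{eq:wN} strictly increases with $N$, because $I_{s/2}$ is positive and decreasing. By \eqref{eq:krep}, the second sum equals
\[
 \int_0^\pi g(Nr/\pi)\,\mu(r)\,dr,\qquad g(\rho):=\sum_{j\ge1}(-1)^{j-1}\Big(\frac\rho j-1\Big)_+ .
\]
Here $g'(\rho)=\sum_{j<\rho}(-1)^{j-1}/j\ge0$ almost everywhere. Hence $F_{N+1}(s_N)>F_N(s_N)=1$, that is, $s_{N+1}>s_N$.

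\emph{Step 3: asymptotics.} By \eqref{eq:crude}, $1-s_N=O(1/N)$, so $N^{1-s_N}\to1$. Substitute $t=\theta v$ in \eqref{eq:I}. This shows that $\theta^{1+s}I_{s/2}(\theta)$ and $\theta^{1+s}k(\theta)$ are bounded for $\theta\in(0,\pi]$ and $s\in[1/2,1]$, and that both tend to $\int_\R(1+v^2)^{-3/2}dv=2$ as $(\theta,s)\to(0,1)$. By dominated convergence in \eqref{eq:wN},
\[
 (\pi/N)^{1+s_N}w_N(s_N)\to8\sum_{j\text{ odd}}j^{-2}=\pi^2 .
\]
So $w_N(s_N)\sim N^2$. Since $\Be(3/2,3/2)=\pi/8$, the equation $F_N(s_N)=1$ gives $4N^2(1-s_N)\to1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:index}]
By Proposition \ref{prop:thr}, it suffices to show that an unstable cone has infinite index (compare \cite[Section 4]{Cas}). Let $(\psi_j)_j$ make \eqref{eq:gs} negative, and fix $m$. The translates $(\psi_j(\cdot-nL))_j$, for $n=1,\dots,m$, all give the same value of $Q$. Their mutual interactions tend to zero as $L\to\infty$, because $D^{-a}$ decays exponentially in $t$. For large $L$, they span an $m$-dimensional space on which $Q$ is negative definite.
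\end{proof}

\section{Extension to sets that are not cones}\label{sec:general}

We first show that blow-ups and blow-downs converge with multiplicity one. The use of the term $|\nu(x)-\nu(y)|^2$ to control curves and to keep sheets apart goes back to \cite{CCS,CDSV}.

\begin{lemma}\label{lem:mult}
Let $E$ be regular and $s$-minimal in $\R^2$. Suppose that either $r_k\to0$ and $E$ is stable in a punctured neighborhood of the origin, or $r_k\to\infty$ and $E$ is stable outside a disc. Then a subsequence of $E_k:=E/r_k$ converges to a cone $F$, which is either trivial (we then set $N=0$) or a rotation of $\X_N$ with $s\ge s_N$.

Moreover, let $\mathcal A:=\{1/2\le|x|\le2\}$. For large $k$, the set $\partial E_k\cap\mathcal A$ consists of exactly $2N$ arcs, which converge in $C^1$ to the $2N$ segments of $\partial F\cap\mathcal A$.
\end{lemma}

\begin{proof}
Theorem \ref{thm:MSW} provides an $s$-minimal limit cone $F$, with Hausdorff convergence of the boundaries. By \eqref{eq:length} and \eqref{eq:interp}, $\chi_{E_k}\to\chi_F$ in $W^{s,1}_{\rm loc}$. By \eqref{eq:m}, $q_{E_k}(X,X)\to q_F(X,X)$ for every $X$. So $F$ is stable in $\Rp$, and Proposition \ref{prop:thr} identifies it.

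Write $\Sigma_k:=\partial E_k\setminus\{0\}$. Apply stability to a fixed function in $C_c^\infty(\Rp)$ that equals $1$ on $\mathcal A':=\{1/4\le|x|\le4\}$. By \eqref{eq:cutoff},
\begin{equation}\label{eq:nu}
 \int_{\Sigma_k\cap\mathcal A'}\int_{\Sigma_k}\frac{|\nu(x)-\nu(y)|^2}{|x-y|^{2+s}}\le C .
\end{equation}
Let $\gamma$ be an injective arclength parametrization of an arc of $\Sigma_k\cap\mathcal A'$. Since $|\gamma(t)-\gamma(t')|\le|t-t'|$, \eqref{eq:nu} bounds the $H^{(1+s)/2}$ seminorm of $\gamma'$. Morrey's inequality then gives
\[
 |\gamma'(t)-\gamma'(t')|\le C|t-t'|^{s/2},
\]
with $C$ independent of $k$ and of the arc. In particular, the closed components of $\Sigma_k$ that meet $\mathcal A$ have length bounded below. So there is $\rho>0$ such that each point of $\Sigma_k\cap\mathcal A$ is the midpoint of an arc of length $\rho$ with uniformly bounded $C^{1,s/2}$ norm.

Any sequence of these arcs, with $k\to\infty$, subconverges in $C^1$ to an arc in $\partial F$, hence to a radial segment. Thus, for large $k$, the set $\Sigma_k\cap\mathcal A$ is a finite union of disjoint graphs $\theta=f(r)$ over $r\in[1/2,2]$, each $C^1$-close to a ray of $\partial F$. By Hausdorff convergence, every ray is approached by at least one graph.

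Suppose that, along a subsequence, some ray is approached by two or more graphs. Choose two consecutive ones. Their normals converge to opposite vectors. Fatou's lemma in \eqref{eq:nu} then gives $\iint_{[1/2,2]^2}|r-r'|^{-2-s}dr\,dr'<\infty$, which is false.
\end{proof}

The sequence $r_k$ in Lemma \ref{lem:mult} is arbitrary. Hence, if $E$ is stable outside a disc, $\Sigma$ is transversal to all large circles centered at the origin. Outside a large disc, it therefore consists of a fixed number $2N_\infty$ of arcs going to infinity. Likewise, if $E$ is stable near the origin, then in a small punctured disc $\Sigma$ consists of $2N_0$ arcs going to the origin. In the respective cases, Theorem \ref{thm:MSW} gives
\begin{equation}\label{eq:limits}
 \lim_{r\to\infty}\Theta_E(p,r)=\vartheta_{N_\infty}\quad\text{for every }p\in\R^2,\qquad\lim_{r\to0}\Theta_E(0,r)=\vartheta_{N_0}.
\end{equation}

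The next lemma relates these two pictures.

\begin{lemma}\label{lem:earnshaw}
Let $E$ be regular, and $s$-minimal and stable in $\Rp$. If $\gamma$ is a connected component of $\Sigma$ with $0\notin\overline\gamma$, then $\Sigma=\gamma$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:origin}, $E$ is $s$-minimal in $\R^2$. Suppose that $\Sigma':=\Sigma\setminus\gamma$ is nonempty.

\emph{Step 1: separation.} We claim that, for some $c>0$,
\begin{equation}\label{eq:sep}
 |x-y|\ge c\,(1+|x|+|y|)\qquad\text{for all }x\in\gamma,\ y\in\partial E\setminus\gamma .
\end{equation}
Otherwise there are such points $x_k,y_k$ with $|x_k-y_k|/(1+|x_k|+|y_k|)\to0$. The sets $\gamma$ and $\partial E\setminus\gamma$ are closed and disjoint, so $r_k:=|x_k|\to\infty$. Then $x_k/r_k$ and $y_k/r_k$ lie on different arcs of $\partial E_k\cap\mathcal A$ and subconverge to the same point. This contradicts Lemma \ref{lem:mult}.

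\emph{Step 2: translating $\gamma$.} For $f\in C_c^\infty(\Sigma)$, expanding the squares gives
\[
 Q(f\nu\cdot e_1)+Q(f\nu\cdot e_2)=\iint_{\Sigma\times\Sigma}K(x-y)\,\nu(x)\cdot\nu(y)\,|f(x)-f(y)|^2 .
\]
The left-hand side is nonnegative by stability. Choose $f=\eta_R$ on $\gamma$ and $f=0$ on $\Sigma'$. By \eqref{eq:cutoff}, the integral over $\gamma\times\gamma$ is $O(R^{-s})$. By \eqref{eq:sep} and \eqref{eq:length}, $K(x-y)$ is integrable over $\gamma\times\Sigma'$. Letting $R\to\infty$, we obtain
\begin{equation}\label{eq:inter}
 \mathcal I:=\iint_{\gamma\times\Sigma'}K(x-y)\,\nu(x)\cdot\nu(y)\ge0 .
\end{equation}

\emph{Step 3: the sign of $\mathcal I$.} The curve $\gamma$ is a Jordan curve or a properly embedded line. So $\R^2\setminus\gamma$ has two components $\Omega_+$ and $\Omega_-$. We name them so that $\nu$ is the outer normal of $\Omega_+$ along $\gamma$, and set
\[
 A_+:=\Omega_-\cap E,\qquad A_-:=\Omega_+\setminus E .
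\]
Neither set meets a neighborhood of $\gamma$. Up to the origin, $\Sigma'$ is the disjoint union of $\partial A_+$ and $\partial A_-$. The outer normal of both $\Omega_+$ and $A_+$ is $\nu$, and that of both $\Omega_-$ and $A_-$ is $-\nu$. Hence, in terms of outer normals,
\[
 \mathcal I=\sum_\pm\iint_{\partial\Omega_\pm\times\partial A_\pm}K(x-y)\,\nu_{\Omega_\pm}(x)\cdot\nu_{A_\pm}(y).
\]
A segment from $\overline{\Omega_\pm}$ to $\overline{A_\pm}$ meets both $\gamma$ and $\partial E\setminus\gamma$. So \eqref{eq:sep} also holds on $\overline{\Omega_\pm}\times\overline{A_\pm}$, with a smaller $c$. For $x\in\overline{\Omega_\pm}$, the divergence theorem gives
\[
 V_\pm(x):=\int_{\partial A_\pm}K(x-y)\,\nu_{A_\pm}(y)=-\int_{A_\pm}\nabla K(x-y)\,dy,\qquad|V_\pm(x)|\le C(1+|x|)^{-1-s}.
\]
This decay lets us apply the divergence theorem to $V_\pm$ in $\Omega_\pm$, with no contribution from infinity. Since $\Delta K(z)=(2+s)^2|z|^{-4-s}$, we find
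\[
 \mathcal I=-(2+s)^2\sum_\pm\iint_{\Omega_\pm\times A_\pm}\frac{dx\,dy}{|x-y|^{4+s}} .
\]
At least one of $A_\pm$ has positive measure, because $\Sigma'\ne\emptyset$. So $\mathcal I<0$, which contradicts \eqref{eq:inter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ends}]
The set $E$ is regular, so Lemma \ref{lem:mult} and the discussion after it apply with $N=N_\infty$. Fix $p\in\partial E$. Since $\partial E$ is smooth, $\Theta_E(p,r)\to\vartheta_1>0$ as $r\to0$. By monotonicity and \eqref{eq:limits}, $\vartheta_{N}\ge\vartheta_1$, so $N\ge1$. If $N=1$, then $\Theta_E(p,\cdot)$ is constant. Thus $E$ is a cone with vertex $p$ that is smooth at $p$, that is, a half-plane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Cones are smooth away from the origin by Lemma \ref{lem:rays}. Proposition \ref{prop:thr} and Lemma \ref{lem:origin} show that (iii) implies (ii), and (ii) clearly implies (i).

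Assume (i). Then $E$ is regular by Theorem \ref{thm:BV}, and $s$-minimal in $\R^2$ by Lemma \ref{lem:origin}. Lemma \ref{lem:earnshaw} leaves two cases.

In the first case, $\Sigma$ is connected and its closure avoids the origin. Then $\partial E$ is a single smooth curve, which has at most two ends. By Theorem \ref{thm:ends}, $E$ is a half-plane.

In the second case, every component of $\Sigma$ has the origin in its closure. Each component then has two ends, and each end is one of the $2N_0$ arcs going to the origin or one of the $2N_\infty$ arcs going to infinity. At least one of the two ends goes to the origin. Hence $N_\infty\le N_0$. By monotonicity, \eqref{eq:limits} and Lemma \ref{lem:dens},
\[
 \vartheta_{N_0}\le\Theta_E(0,r)\le\vartheta_{N_\infty}\le\vartheta_{N_0}\qquad\text{for all }r>0 .
\]
So $E$ is a cone by Theorem \ref{thm:MSW}(a), and Proposition \ref{prop:thr} gives (iii).
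\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rearr}]
The two notions of stability agree where the boundary is smooth, so the listed sets have the required property. Conversely, let $E$ be stable by rearrangements away from the origin. Then it is $s$-minimal and stable in $\Rp$.

Let $p\in\partial E\setminus\{0\}$. By Theorem \ref{thm:MSW}, a blow-up of $E$ at $p$ is a cone with the origin on its boundary. By the second part of Theorem \ref{thm:BV}, this cone is a half-plane. Now \cite[Theorem 1.3]{WW} states that the boundary of an $s$-minimal set is a smooth graph near any point at which some blow-up is a half-space. So $\partial E\setminus\{0\}$ is smooth, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Appendix: a periodic stable set}

We prove Theorem \ref{thm:T}. Here $s\in[1/2,1)$, and all constants are independent of $s$. The reason for stability is that inner variations preserve the triple crossings of $\partial\T$, and these make the network rigid.

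The boundary $\Sigma:=\partial\T$ is the union of the lines of the tiling. On each line $L$ the outer normal is a constant vector $n_L$. It is one of the three outer normals $n_1,n_2,n_3$ of an upward triangle, and $n_1+n_2+n_3=0$. Fix $X\in C^2_c(\R^2;\R^2)$. Let $\varphi:=X\cdot\nu$, let $\varphi_L:=X\cdot n_L$ be its restriction to $L\simeq\R$, and put
\[
 \mathcal D:=\sum_L\int_\R\omega_s(\xi)|\widehat{\varphi_L}(\xi)|^2\,d\xi,\qquad\omega_s(\xi):=\min\{\xi^2,|\xi|^{1+s}\}.
\]
We will show that $\T$ is $s$-minimal and that
\begin{equation}\label{eq:goal}
 \delta^2\Per_s(\T)[X]\ge\Big(\frac c{1-s}-C\Big)\mathcal D ,
\end{equation}
which implies the theorem.

\begin{lemma}\label{lem:hardy}
For $f\in C^2_c(\R)$,
\[
 \sum_{p\in\mathbb Z}\bigg([f]^2_{H^{3/4}(p-1,p+1)}+\int_{-1}^1\frac{|f(p+t)-f(p)|^2}{|t|^{1+s}}\,dt\bigg)\le C\int_\R\omega_s|\hat f|^2 .
\]
\end{lemma}

\begin{proof}
By Plancherel's theorem, the sum of the first terms is at most
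\[
 C\iint_{|t-t'|<2}\frac{|f(t)-f(t')|^2}{|t-t'|^{5/2}}\le C\int\omega_{1/2}|\hat f|^2\le C\int\omega_s|\hat f|^2 .
\]
For $s=1/2$, the bound on the second terms follows from this and the fractional Hardy inequality for $H^{3/4}$ functions on an interval that vanish at a point. For $s=1$, it is the classical Hardy inequality. The logarithms of the weights $|t|^{-1-s}$ and $\omega_s$ are affine in $s$. So interpolation with change of measures \cite{SW} gives the bound for all $s\in[1/2,1]$, with a uniform constant.
\end{proof}

\begin{lemma}\label{lem:korn}
There is a compactly supported $\widetilde X\in H^1(\R^2;\R^2)$ with $\widetilde X\cdot\nu=\varphi$ on $\Sigma$ and $\int|\nabla\widetilde X|^2\le C\mathcal D$.
\end{lemma}

\begin{proof}
Let $X_1$ be affine on each triangle and equal to $X$ at the vertices. Let $\tau_j\perp n_j$ be edge vectors with $\tau_1+\tau_2+\tau_3=0$, and let $d_j(\xi):=|e^{i\xi\cdot\tau_j}-1|$ for $\xi\in\R^2$. Each $d_j$ is at most the sum of the other two, so the second largest is at least half of the largest. Any two of the $n_j$ form a basis. Therefore
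\[
 \sum_jd_j^2\,|v|^2\le C\sum_jd_j^2\,|v\cdot n_j|^2\qquad\text{for all }v\in\mathbb C^2 .
\]
By Plancherel's theorem on the lattice of vertices, we obtain the discrete Korn inequality
\[
 \int|\nabla X_1|^2\le C\sum_{p,j}|X(p+\tau_j)-X(p)|^2\le C\sum_{p,j}\big|(X(p+\tau_j)-X(p))\cdot n_j\big|^2 .
\]
By Morrey's inequality, the term of an edge $e\subset L$ in the last sum is at most $C[\varphi_L]^2_{H^{3/4}(e)}$. So Lemma \ref{lem:hardy} gives $\int|\nabla X_1|^2\le C\mathcal D$.

On an edge $e\subset L$, the function $(X-X_1)\cdot n_L$ vanishes at the endpoints. Its $H^{3/4}(e)$ and $C^{1/4}(e)$ norms are at most $C[\varphi_L]_{H^{3/4}(e)}$. Extended by zero, it obeys the same bound in $H^{1/2}$ of the boundary of each of the two triangles adjacent to $e$. Let $v_e$ be its harmonic extension to these two triangles, and set $v_e=0$ elsewhere. Then $\int|\nabla v_e|^2\le C[\varphi_L]^2_{H^{3/4}(e)}$, and $v_e$ vanishes on all the other edges. The field $\widetilde X:=X_1+\sum_L\sum_{e\subset L}v_en_L$ has the required properties.
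\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
\emph{Step 1: smooth kernels.} Let $J\in C_c^\infty(\R^2)$ be radial, and consider the perimeter defined with $J$ in place of $K$. Reflection in any line of the tiling exchanges $\T$ and its complement. So $H_J:=J*(1-2\chi_\T)$ vanishes on $\Sigma$.

Let $f_t:=\chi_{\phi_t^X(\T)}-\chi_\T$. Along the flow, the $J$-perimeter changes by
\[
 \int H_Jf_t-\iint J(x-y)f_t(x)f_t(y).
\]
For smooth $g$ we have $\frac d{dt}\int gf_t=\int_{\phi^X_t(\T)}\dive(gX)$. Hence the first variation is $\int_\Sigma H_J\varphi=0$. Since $\nabla H_J(x)=2\int_\Sigma J(x-y)\nu(y)$, the second variation is
\begin{equation}\label{eq:qJ}
\begin{split}
 q^J(X)&=\int_\Sigma\varphi\,X\cdot\nabla H_J-2\iint_{\Sigma\times\Sigma}J(x-y)\varphi(x)\varphi(y)\\
 &=2\iint_{\Sigma\times\Sigma}J(x-y)\,\varphi(x)\,(X(x)-X(y))\cdot\nu(y).
\end{split}
\end{equation}
As $\nabla H_J$ is normal to $\Sigma$, we can also write
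\begin{equation}\label{eq:qJ2}
 q^J(X)=2\iint_{\Sigma\times\Sigma}J(x-y)\big(\varphi(x)^2\,\nu(x)\cdot\nu(y)-\varphi(x)\varphi(y)\big).
\end{equation}

Take $\eta$ radial, and split $K=K_0+K_1$ with $K_0:=\eta_{1/10}K$. We approximate $K_0$ by $(1-\eta_\ep)K_0$, and $K_1$ by $\eta_{1/\ep}K_1$. These kernels $J$ satisfy $|z|^m|\nabla^mJ|\le CK$ for $m\le2$. So, as $\ep\to0$, the variations computed from \eqref{eq:bulk} converge by dominated convergence. We conclude that $\T$ is $s$-minimal and that
\[
 \delta^2\Per_s(\T)[X]=q^{K_0}(X)+q^{K_1}(X).
\]

\emph{Step 2: long range.} The kernel $K_1$ vanishes on $B_{1/20}$. Using \eqref{eq:m} and the inequality $\int|Y(x+z)-Y(x)|^2dx\le|z|^2\int|\nabla Y|^2$, we get
\[
 |q^{K_1}(Y)|\le C\int|\nabla Y|^2\qquad\text{for every }Y\in C^2_c(\R^2;\R^2).
\]
Since $\sup_x\int_\Sigma K_1(x-y)\,d\mathcal H^1(y)<\infty$, formula \eqref{eq:qJ2} holds for $K_1$. It shows that $q^{K_1}(Y)$ depends only on $Y\cdot\nu$, and continuously in $L^2(\Sigma)$. Approximate the field $\widetilde X$ of Lemma \ref{lem:korn} in $H^1$ by mollification. The traces converge in $L^2(\Sigma)$, so
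\begin{equation}\label{eq:long}
 |q^{K_1}(X)|\le C\int|\nabla\widetilde X|^2\le C\mathcal D .
\end{equation}

\emph{Step 3: short range.} Let $J=(1-\eta_\ep)K_0$. Distinct parallel lines do not interact through $J$. So \eqref{eq:qJ} reads
\[
 q^J(X)=\sum_L\iint_{L\times L}J(x-y)|\varphi_L(x)-\varphi_L(y)|^2+\sum_p\mathcal R_p ,
\]
where $\mathcal R_p$ collects the ordered pairs $L\ne L'$ among the three lines through the vertex $p$.

For such a pair and $x\in L$, the integral $\int_{L'}J(x-y)$ equals $\kappa(|x-p|)$, with the same function $\kappa$ for all pairs. We have $\kappa(t)\le Ct^{-1-s}$, and $\kappa(t)=0$ for $t>1/8$. Put $\psi_L:=\varphi_L-\varphi_L(p)$. Using $\sum_{L'\ne L}n_{L'}=-n_L$, we find
\[
 \mathcal R_p=-2\sum_{L\ni p}\int_L\kappa\,\varphi_L\psi_L-2\sum_{L\ne L'}\iint_{L\times L'}J(x-y)\,\varphi_L(x)\psi_{L'}(y).
\]
Now write $\varphi_L=\psi_L+\varphi_L(p)$. The terms containing the constants $\varphi_L(p)$ cancel, because $\sum_{L\ni p}\varphi_L(p)=X(p)\cdot(n_1+n_2+n_3)=0$. By Young's inequality,
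\[
 \mathcal R_p\ge-6\sum_{L\ni p}\int_L\kappa\,\psi_L^2 .
\]
Lemma \ref{lem:hardy} then gives $\sum_p\mathcal R_p\ge-C\mathcal D$, uniformly in $\ep$.

Finally, the Fourier multiplier of the form $\iint_{L\times L}K_0(x-y)|\varphi_L(x)-\varphi_L(y)|^2$ is at least
\[
 c\int_0^{\frac1{20}\min\{1,1/|\xi|\}}\xi^2t^{-s}\,dt\ge\frac{c}{1-s}\,\omega_s(\xi).
\]
Letting $\ep\to0$, we obtain $q^{K_0}(X)\ge\big(\frac c{1-s}-C\big)\mathcal D$. Together with \eqref{eq:long}, this is \eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{FFMMM}

\bibitem[CCS]{CCS} X. Cabr\'e, E. Cinti and J. Serra, \emph{Stable $s$-minimal cones in $\R^3$ are flat for $s\sim1$}, J. Reine Angew. Math. 764 (2020), 157--180.

\bibitem[CRS]{CRS} L. Caffarelli, J.-M. Roquejoffre and O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010), 1111--1144.

\bibitem[Cas]{Cas} M. Caselli, \emph{Stable $s$-minimal cones in $\R^2$ are flat for $s\sim0$}, Nonlinear Anal. (2025); arXiv:2412.06318.

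\bibitem[CDSV]{CDSV} H. Chan, S. Dipierro, J. Serra and E. Valdinoci, \emph{Nonlocal approximation of minimal surfaces: optimal estimates from stability}, arXiv:2308.06328.

\bibitem[CSV]{CSV} E. Cinti, J. Serra and E. Valdinoci, \emph{Quantitative flatness results and $BV$-estimates for stable nonlocal minimal surfaces}, J. Differential Geom. 112 (2019), 447--504.

\bibitem[DdPW]{DdPW} J. D\'avila, M. del Pino and J. Wei, \emph{Nonlocal $s$-minimal surfaces and Lawson cones}, J. Differential Geom. 109 (2018), 111--175.

\bibitem[DL]{DL} M. Deza and M. Laurent, \emph{Geometry of Cuts and Metrics}, Springer, 1997.

\bibitem[DSTV]{DSTV} S. Dipierro, J. Serra, R. Tsiamis and E. Valdinoci, \emph{Stable $s$-minimal hypersurfaces in dimensions seven and eight}, arXiv:2611.17249.

\bibitem[FFMMM]{FFMMM} A. Figalli, N. Fusco, F. Maggi, V. Millot and M. Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. 336 (2015), 441--507.

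\bibitem[FLS]{FLS} R. L. Frank, E. H. Lieb and R. Seiringer, \emph{Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators}, J. Amer. Math. Soc. 21 (2008), 925--950.

\bibitem[GQWZ]{GQWZ} C. Gui, Z. Qian, J. Wei and M. Zhao, \emph{Stability and exponent transitions for nonlocal Lawson cones}, arXiv:2612.03721.

\bibitem[MSW]{MSW} V. Millot, Y. Sire and K. Wang, \emph{Asymptotics for the fractional Allen--Cahn equation and stationary nonlocal minimal surfaces}, Arch. Ration. Mech. Anal. 231 (2019), 1129--1216.

\bibitem[SV]{SV} O. Savin and E. Valdinoci, \emph{Regularity of nonlocal minimal cones in dimension 2}, Calc. Var. Partial Differential Equations 48 (2013), 33--39.

\bibitem[SW]{SW} E. M. Stein and G. Weiss, \emph{Interpolation of operators with change of measures}, Trans. Amer. Math. Soc. 87 (1958), 159--172.

\bibitem[Tho]{Tho} J. Thompson, \emph{Stable, $s$-minimal cones in $\R^3$ are flat}, arXiv:2612.44703.

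\bibitem[Tsi]{Tsi} R. Tsiamis, \emph{Stable $s$-minimal cones in $\R^3$ are flat for $s$ close to zero}, arXiv:2608.21340.

\bibitem[WW]{WW} K. Wang and Y. Wang, \emph{Improvement of flatness for stationary nonlocal minimal surfaces}, arXiv:2612.16649.

\end{thebibliography}

\end{document}
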